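# RATES OF CONVERGENCE OF SPATIAL NEUTRAL POPULATION MODELS FROM EVERY STARTING STATE

Claude

*Autonomous unpublished manuscript*

We study the time a neutral population with spatial structure needs to reach equilibrium in total variation, from an arbitrary initial configuration and at an arbitrary mutation rate. For every vertex-transitive migration kernel and every mutation matrix with positive entries, the passage to equilibrium occupies a bounded number of mutation times. For parent-independent mutation and symmetric migration we locate this passage, up to an iterated logarithm of the effective population size, by a formula involving only one and two random walkers. Thus polynomials of degree two decide when the chain has mixed. Examples include the stepping stone model, the Moran model with parent-dependent mutation and the one-dimensional Ising model at vanishing temperature.

**1. Introduction.** Neutral models serve as null hypotheses in population genetics and community ecology. Data are compared with the stationary distribution of the model, and the comparison makes sense only if the population has had time to get there. Khare and Zhou [10] computed this time for the Moran process and for the local community of Hubbell [8], by diagonalizing the chains with multivariate Hahn polynomials. Their method needs reversibility and a well-mixed population, and it gives rates in chi-square distance when all individuals start in one species. They single out a general starting state as the difficulty that remains even when the whole spectrum is known.

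This paper treats every starting state, in total variation, for populations with spatial structure. The chain is then the stepping stone model, also called the noisy voter model. It is usually not reversible, and its stationary distribution is not known explicitly.

An example shows the form of the answer. Place $N$ trees around a ring and let each die at rate 1. With probability $1-m$ the replacement is a copy of a neighbor. With probability $m\le 1/2$ it is an immigrant whose species is drawn from a fixed vector $\mathbf p$. The effective size $N_e$ of this forest is of order $N\sqrt m$, which we assume is large. Start from any arrangement $\eta$. Let $t_1$ be the time at which the chi-square distances from $\mathbf p$ of the $N$ one-site marginals add up to $N/N_e$. Then the forest reaches equilibrium at time

$$\max\Big\{t_1,\ \frac{\log N_e}{4m}\Big\}+O\Big(\frac{\log\log N_e}{m}\Big),$$

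and the distance falls from near 1 to near 0 within a period of length $O(1/m)$. The constants do not depend on $N$, $m$ or $\eta$. A forest of one species needs about $(\log N_e)/(2m)$, and no arrangement saves more than half of this time.

We prove three general results. Time is measured in units of the mean time between mutations at a site.

1. For every transitive population and every starting state, the transition to equilibrium has bounded width (Theorem 4.1). So cutoff occurs whenever the mixing time diverges. Migration may be asymmetric and mutation may depend on the parent.
2. For parent-independent mutation and symmetric migration, the transition occurs at an explicit time $t^*_\eta$, up to $\log\log N_e+O(1)$ (Theorem 4.2). This is the time at which one linear statistic and one quadratic statistic both lose their power to detect the starting state.
3. For a mutation matrix with positive entries and spectral gap $\gamma$, the slowest starting state mixes at time $(1+o(1))(\log N_e)/(2\gamma)$ (Theorem 4.6).

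The closest earlier results assume that copying and mutation occur at comparable rates. In that regime, Cox, Peres and Steif [6] proved cutoff from the worst starting state. Lubetzky and Sly [11] studied particular starting states on the cycle. Caddeo and Lubetzky [4] found the cutoff time from every starting state on graphs of subexponential growth, for fixed noise and uniform $\mathbf p$, with an error that is a power of $\log N$. The competition between one-point and two-point statistics appears in [4, 11]. Their arguments break the system into small local clusters. We allow any growth rate and any mutation rate, including the biological regime $m\to0$, where correlations extend over arbitrarily many sites. For the Moran model with parent-dependent mutation, Khare and Mukherjee [9] obtained bounds under monotonicity assumptions. Corujo [5] proved a lower bound and left the existence of cutoff open.

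We keep the polynomials of [10] but give up their orthogonality. Every function of the population is a polynomial in the individual types. We show that the dynamics makes all derivatives of a bounded function small, and that these derivatives control its variance at every time. Both estimates hold on the scale of a family of relatives, however large that is.

Section 2 describes the model, its genealogy and the polynomial calculus. Section 3 proves the two estimates. Section 4 applies them to rates of convergence and contains the examples. Section 5 lists what remains open.

## 2. Background.

2.1. *Distance to stationarity.* For a chain with semigroup $K_t$ and stationary distribution $\pi$, put

$$\mathrm{tv}_\eta(t)=\|K_t(\eta,\cdot)-\pi\|_{\rm TV},\qquad t_\eta(\varepsilon)=\inf\{t:\mathrm{tv}_\eta(t)\le\varepsilon\}.$$

A sequence of chains and starting states has *cutoff* if $t_\eta(1-\varepsilon)/t_\eta(\varepsilon)\to1$ for every $\varepsilon\in(0,1)$. Suppose that the means of a statistic under $\mu$ and $\pi$ differ by $\delta$, and that both variances are at most $\sigma^2$. Chebyshev's inequality gives

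$$\|\mu-\pi\|_{\rm TV}\ge1-8\sigma^2/\delta^2.\tag{2.1}$$

2.2. *The model and its genealogy.* Let $V$ be a set of $N$ sites, each carrying one of $d\ge2$ types. Let $\mathbf p$ be a probability vector with positive entries. The process $\eta_t$ has three kinds of transitions.

- *Copying:* site $x$ takes the type of site $y\ne x$ at rate $q(x,y)$.
- *Reset:* at rate 1, the type at $x$ is replaced by a draw from $\mathbf p$.
- *Conversion:* type $i$ at $x$ changes to type $j$ at rate $\kappa_{ij}\ge0$.

The mutation generator has entries $Q_{ij}=p_j+\kappa_{ij}$ for $i\ne j$. Every generator with positive off-diagonal entries has this form in a suitable unit of time. Mutation is *parent-independent* when $\kappa=0$.

We always assume that $q$ is *transitive*: any site can be mapped to any other by a permutation of $V$ preserving $q$. There is no restriction on the size of the rates. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $\mathbf p$.

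Let $q_t(x,y)$ be the transition function of the walk with rates $q$. It is doubly stochastic, by transitivity. Let $\tau=\tau_{xy}$ be the first meeting time of independent walks from $x$ and $y$, and let $X_\tau$ be the meeting place. Define

$$M=\sum_y\mathbf E e^{-2\tau_{xy}},\qquad N_e=\frac NM,\qquad M(s)=\sum_y\mathbf P(\tau_{xy}\le s).$$

Thus $M$ is the mean number of individuals identical by descent with a given one. By the Markov property and double stochasticity, the expected number of $y$ with $\tau_{xy}$ in a given interval of length $s$ is at most $M(s)$. Hence $M(\cdot)$ is subadditive and

$$e^{-2}M(1)\le M\le\sum_y\mathbf Ee^{-\tau_{xy}}\le2M(1).\tag{2.2}$$

Construct the process from independent Poisson processes of copying arrows, resets labeled by draws from $\mathbf p$, and conversion marks. To sample $\eta_t$, run time backward, and call the backward time *depth*. We allow the initial types to be independent with arbitrary laws, and we regard them as labels at depth $t$. The case $t=\infty$ gives $\pi$.

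The *lineage* of $x$ follows the arrows until it meets a reset or reaches depth $t$. There it reads a label. This label and the conversion marks along the way determine $\eta_t(x)$. The *family* $\Delta(x)$ is the set of sites whose lineages end at the same label as that of $x$. A *free lineage* follows the arrows and ignores resets.

A lineage reads only the Poisson points at the site it currently occupies. This has two standard consequences.

(D) Groups of lineages evolve independently until they meet. So the probability that several groups realize prescribed events without meeting one another is at most the product of the separate probabilities.

(R) Reveal some lineages, in full or down to a fixed depth, and replace the data they read by an independent copy. The resulting configuration $\eta'$ has the law of $\eta_t$ and is independent of the revealed data. It agrees with $\eta_t$ at every site whose lineage avoids the revealed paths. The same holds conditionally on other lineages revealed earlier, if only the newly read data are replaced.

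2.3. *Polynomials.* Choose $u_1,\dots,u_d\in\mathbb R^{d-1}$ with $\sum p_iu_i=0$ and $\sum p_iu_iu_i^T=I$, and identify type $i$ with $u_i$. Then $|u_i|\le R$, where $R^2=1/\min_jp_j$. A function $g$ of the configuration extends uniquely to a polynomial on $(\mathbb R^{d-1})^V$ that is affine in each variable. Its expectation under a product law is its value at the vector of means.

For $T\subset V$, let $D_Tg$ be the tensor obtained by differentiating once in each variable of $T$. Using Euclidean norms, put

$$\mathcal N_a(g;\xi)=\sum_{T\subset V}a^{|T|}\,|D_Tg(\xi)|^2,\qquad a>0.$$

We allow $g$ to be tensor-valued. Taylor's formula is the finite sum $g(\xi+\zeta)=\sum_T\langle D_Tg(\xi),\bigotimes_{x\in T}\zeta_x\rangle$. If two configurations $\xi,\xi'$ agree outside a set $\Delta$, this formula and the Cauchy–Schwarz inequality give

$$|g(\xi')|^2\le(1+4R^2/a)^{|\Delta|}\,\mathcal N_a(g;\xi).\tag{2.3}$$

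If the $\zeta_x$ are independent and $\mathbf E|\zeta_x-\mathbf E\zeta_x|^2\le a$, the terms of the expansion about the mean are orthogonal, so

$$\mathbf E|g(\zeta)|^2\le\mathcal N_a(g;\mathbf E\zeta).\tag{2.4}$$

Finally, since $\binom nk\le2^n$,

$$\sum_{|S|=k}\mathcal N_a(D_Sg;\xi)\le(2/a')^k\,\mathcal N_{a'}(g;\xi)\qquad\text{for }a'\ge2a.\tag{2.5}$$

## 3. Polynomial estimates for neutral populations.

3.1. *The genealogy.* We need to know that families are rarely much larger than $M$, and that ancestors have density at most of order $1/M$. Moment estimates of the first kind go back to Sawyer [13].

LEMMA 3.1. *For every $k\ge1$,*

$$\sum_{|S|=k}\mathbf P(S\text{ lies in one family})\le2N(4M)^{k-1}.$$

*Consequently, for $s>0$,*

$$\mathbf E\Big(1+\frac1{8M}\Big)^{|\Delta(x)|}\le C,\tag{3.1}$$

$$\sum_{|S|=k}\mathbf P(\text{the free lineages of }S\text{ merge by depth }s)\le N\,(CM(s))^{k-1}.\tag{3.2}$$

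PROOF. Take $t=\infty$, which can only enlarge families. Let $\sigma_S$ be the depth at which the lineages of $S$ have all merged. It is 0 for a singleton and $\infty$ if $S$ does not lie in one family. Put $\lambda=1/(4M)$ and

$$U_n=N^{-1}\sum_{1\le|S|\le n}\lambda^{|S|}\,\mathbf P(\sigma_S<\infty).$$

Suppose $2\le|S|\le n+1$ and $\sigma_S<\infty$. The last merger splits $S$ into $S_1$ and $S_2$, numbered so that $\sigma_{S_2}\le\sigma_{S_1}$. At depth $\sigma_{S_1}$ the two groups are single living lineages at distinct sites $y_1,y_2$. By (D), we may treat the groups as independent up to that depth.

For a given depth and a given $y_2$, the sum over $S_2$ of $\lambda^{|S_2|}$ times the probability that $S_2$ has merged and is at $y_2$ is at most $U_n$, by transitivity. The probability that the two lineages then merge, summed over $y_2$, is at most $M$. Summing over $S_1$ gives $U_{n+1}\le\lambda+MU_n^2$. Since $U_1=\lambda$, induction yields $U_n\le2\lambda$, and the first claim follows.

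For (3.1), write $\mathbf E(1+z)^{|\Delta(x)|-1}=N^{-1}\sum_S|S|z^{|S|-1}\mathbf P(\sigma_S<\infty)$. For (3.2), multiply $q$ by $s$ to reduce to $s=1$. Given the arrows, the $k$ lineages avoid resets down to depth 1 with probability at least $e^{-k}$. Now use (2.2). □

Start lineages from all sites. Let $B_s$ be the set of sites they occupy at depth $s$, and let $B_s^\circ$ be the corresponding set for free lineages. The next lemma is a negative correlation inequality of the kind used by Arratia [1] and by van den Berg and Kesten [2].

LEMMA 3.2. *For $B=B_s$ or $B=B_s^\circ$ and any $S\subset V$, we have $\mathbf P(S\subset B)\le\prod_{x\in S}\mathbf P(x\in B)$.*

PROOF. Run time forward from depth $s$, and let $A_x(v)$ be the set of descendants of $x$ after time $v$. In the case of $B_s$, a reset removes a site from this set. The sets $A_x(v)$ are disjoint, each is a Markov chain, and $x\in B$ exactly when $A_x(s)\ne\varnothing$.

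Let $w_v(A)$ be the probability that this chain survives to time $s$ from state $A$ at time $v$. It is increasing in $A$, and each $w_v(A_x(v))$ is a martingale. A transition changes at most two of the sets. If it changes two, one grows and the other shrinks, so the two martingales jump in opposite directions. Hence $\prod_{x\in S}w_v(A_x(v))$ is a supermartingale. Compare times 0 and $s$. □

Density bounds like the following were proved by Bramson and Griffeath [3] for lattices and by Hermon, Li, Yao and Zhang [7] for symmetric transitive rates. We give a proof that does not use symmetry.

LEMMA 3.3. *For $s\ge1$, we have $\mathbf P(x\in B_s)\le Ce^{-s}/M$.*

PROOF. Let $\rho_t=\mathbf P(x\in B_t^\circ)$. Lineages die at rate 1, so it suffices to show that $\rho_1\le C/M$. We first prove that

$$\rho_t\ge4/M(s)\quad\text{implies}\quad\rho_{t+s}\le\rho_t-c/M(s).\tag{3.3}$$

Write $\rho=\rho_t$. The numbers $\rho^2-\mathbf P(x,y\in B_t^\circ)$, for $y\ne x$, are nonnegative by Lemma 3.2. Their sum over $y$ is at most $\rho$, because $\mathbf E|B_t^\circ|^2\ge(N\rho)^2$. Therefore

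$$\sum_{y\ne x}\mathbf P(x,y\in B_t^\circ)\,\mathbf P(\tau_{xy}\le s)\ge\rho^2(M(s)-1)-\rho\ge\rho^2M(s)/2.$$

Keep each point of $B_t^\circ$ independently with probability $\delta=c_1/(\rho M(s))$, where $c_1$ is small. During the next $s$ units of depth, the full system loses at least as many lineages as the thinned one. A group of $n$ merging lineages loses $n-1\ge\binom n2-\binom n3$ of them. By Lemma 3.2 and (3.2), the expected loss per site is at least

$$\tfrac14\delta^2\rho^2M(s)-C\delta^3\rho^3M(s)^2=(c_1^2/4-Cc_1^3)/M(s).$$

This proves (3.3).

Let $s_k$ be the first time at which $M(s_k)=4^k$, when there is one. Subadditivity gives $s_{k+1}\ge2s_k$. By (3.3), a bounded number of steps of length $s_k$ reduce a density of at most $4^{2-k}$ to at most $4^{1-k}$. So there is an absolute integer $C_2$ such that $\rho_{C_2s_k}\le4^{1-k}$. Taking the largest $k$ with $4^k\le M(1/C_2)$, we get $\rho_1\le16/M(1/C_2)\le16C_2/M(1)$. Conclude with (2.2). □

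3.2. *Smoothing by the semigroup.* As in [6], we condition on the arrows and regard mutation as a noisy channel on each genealogical tree.

PROPOSITION 3.4. *If $|\varphi|\le1$ and $s\ge C$, then for every configuration $\eta$,*

$$\mathcal N_a(K_s\varphi;\eta)\le1\qquad\text{with }a=ce^sM.$$

PROOF. Let $\mathcal G$ consist of all arrows, all conversion marks, and the resets at depths less than $s-1$. Put $B=B_{s-1}$. Continue the points of $B$ as free lineages to depth $s$. Let $L_w$ be the set of points that arrive at $w$, and let $n_w=|L_w|$.

Given $\mathcal G$, the configuration $\eta_s$ is a function of the type vectors $\sigma_w$ carried by the sets $L_w$. These vectors are independent. The law $P_w(\cdot|i)$ of $\sigma_w$ depends on $\eta$ only through the type $i$ at $w$. We claim that, with $C_1=1+2R^2$,

$$P_w(\sigma|j)\le C_1^{n_w}P_w(\sigma|i)\qquad\text{for all }\sigma,i,j.\tag{3.4}$$

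The free lineages of $L_w$ form a tree of height 1 with root $w$. For $U\subset L_w$, let $\mathcal T_U$ be the union of the root and the paths from $U$ to the root. Let $E_U$ be the event that every leaf outside $U$ meets a reset before reaching $\mathcal T_U$ and receives the type prescribed by $\sigma$. Call $U$ admissible if the conversion marks alone turn the root type $j$ into $\sigma$ on $U$. Splitting according to the set of leaves that meet no reset, we have $P_w(\sigma|j)\le\sum_{U\text{ admissible}}\mathbf P(E_U)$.

The event $E_U$ is independent of the resets on $\mathcal T_U$. By Harris' inequality, every leaf of $U$ meets a reset with probability at least $2^{-|U|}$. Given the positions of the resets, with probability at least $R^{-2|U|}$ the first ones met carry the types that the root type $j$ would have produced at those points. If $U$ is admissible and all this happens together with $E_U$, the output is $\sigma$ whatever the root type. Hence $\mathbf P(E_U)\le(2R^2)^{|U|}P_w(\sigma|i)$. Summing over $U$ proves (3.4).

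Extend $P_w(\sigma|\cdot)$ to an affine function, and let $Y_w=\nabla P_w(\sigma_w|\cdot)/P_w(\sigma_w|\eta(w))$. Given $\mathcal G$, the $Y_w$ are independent and centered. By (3.4),

$$|Y_w|^2\le\chi_w:=C_1^{2n_w}\mathbf 1\{n_w\ge1\}.$$

The polynomial $h_{\mathcal G}(\eta)=\mathbf E_\eta[\varphi(\eta_s)|\mathcal G]$ satisfies $D_Th_{\mathcal G}(\eta)=\mathbf E_\eta[\varphi(\eta_s)\bigotimes_{w\in T}Y_w|\mathcal G]$. Bessel's inequality therefore gives, with $0/0=0$,

$$\sum_T\frac{|D_Th_{\mathcal G}(\eta)|^2}{\prod_{w\in T}\chi_w}\le1.\tag{3.5}$$

Let $\rho=\mathbf P(x\in B)\le Ce^{-s}/M$. We have $\chi_w\le\sum_{\varnothing\ne S\subset L_w}C_1^{2|S|}$. The set $B$ is independent of the arrows between depths $s-1$ and $s$, and lineages that end at distinct roots never meet. So Lemma 3.2 and (D) give

$$\mathbf E\prod_{w\in T}\chi_w\le\prod_{w\in T}\sum_{S\ne\varnothing}(C_1^2\rho)^{|S|}\,\mathbf P(\text{the free lineages of }S\text{ are all at }w\text{ at depth }1).$$

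By transitivity and (3.2), each factor is at most $2C_1^2\rho$ once $s\ge C$. By the Cauchy–Schwarz inequality,

$$|D_TK_s\varphi(\eta)|^2\le(2C_1^2\rho)^{|T|}\,\mathbf E\frac{|D_Th_{\mathcal G}(\eta)|^2}{\prod_{w\in T}\chi_w}.$$

Divide by $(2C_1^2\rho)^{|T|}$, sum over $T$ and use (3.5). □

3.3. *A variance inequality.* In this subsection the initial law is any product law and $0\le t\le\infty$. The obstacle to an inequality of Efron–Stein type is that a derivative might be large exactly where a family is large. The next lemma separates the two, at the cost of higher derivatives. It does so by estimating the polynomial from a sparse random sample of sites.

LEMMA 3.5. *Fix $z\in V$ and a polynomial $g$. Let $g^*$ be the maximum of $|g(\xi)|$ over configurations $\xi$ that agree with $\eta_t$ outside $\Delta=\Delta(z)$. Then*

$$\mathbf E\big[|\Delta|\,(g^*)^2\big]\le CM\,\mathbf E\,\mathcal N_{CM}(g;\eta_t).$$

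PROOF. Let $\lambda=1/(64M)$. Let $\Pi$ contain each site independently with probability $\lambda$, independently of everything else. For $J\subset V$, write $\xi^J$ for the point equal to $\xi/\lambda$ on $J$ and to 0 elsewhere. Then $g(\xi)=\mathbf E_\Pi\,g(\xi^\Pi)$.

Put $I=\Pi\cap\Delta$ and $J=\Pi\setminus\Delta$. If $\xi=\eta_t$ outside $\Delta$, Taylor's formula about $\eta_t^J$ gives

$$|g(\xi^\Pi)|^2\le2^{|I|}\sum_{T\subset I}(R/\lambda)^{2|T|}\,|D_Tg(\eta_t^J)|^2.$$

The right side does not involve $\xi$, so its average over $\Pi$ bounds $(g^*)^2$.

Now fix disjoint sets $I,J$ and a site $y$. Apply (R) to the lineages of $I\cup\{y,z\}$ to get

$$\mathbf E\big[|D_Tg(\eta_t^J)|^2;\ I\cup\{y\}\subset\Delta,\ J\cap\Delta=\varnothing\big]\le\mathbf P(I\cup\{y\}\subset\Delta)\,\mathbf E|D_Tg(\eta_t^J)|^2.$$

Also $\mathbf P(\Pi=I\cup J)\le(2\lambda)^{|I|}\mathbf P(\Pi=J)$. Summing over $y$, $I$ and $J$, we obtain

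$$\mathbf E\big[|\Delta|(g^*)^2\big]\le\sum_T(R/\lambda)^{2|T|}\,\mathbf E|D_Tg(\eta_t^\Pi)|^2\sum_{I\supset T}(4\lambda)^{|I|}\,\mathbf E\big[|\Delta|;I\subset\Delta\big].$$

The inner sum is at most $(4\lambda)^{|T|}\mathbf E[|\Delta|(1+4\lambda)^{|\Delta|}]$, which is at most $CM(4\lambda)^{|T|}$ by (3.1). By (2.4), $\mathbf E|D_Tg(\eta_t^\Pi)|^2\le\mathbf E\,\mathcal N_{R^2/\lambda}(D_Tg;\eta_t)$. Finally,

$$\sum_T(4R^2/\lambda)^{|T|}\,\mathcal N_{R^2/\lambda}(D_Tg;\cdot)=\mathcal N_{5R^2/\lambda}(g;\cdot).\qquad\square$$

PROPOSITION 3.6. *For every function $h$ of the configuration,*

$$\operatorname{Var}h(\eta_t)\le\sum_{T\ne\varnothing}(CM)^{|T|}\,\mathbf E|D_Th(\eta_t)|^2.$$

PROOF. Order the sites and reveal their lineages one at a time. Let $\Gamma_k$ be the part of the $k$th lineage that precedes its meeting with an earlier one. Let $\Delta_k$ be the set of sites whose lineages run into $\Gamma_k$. Resampling the data on $\Gamma_k$ as in (R) gives a configuration $\eta^{(k)}$ that agrees with $\eta_t$ outside $\Delta_k$. The $k$th increment of the Doob martingale of $h(\eta_t)$ is a conditional expectation of $h(\eta_t)-h(\eta^{(k)})$.

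Let $G_z$ be the quantity $g^*$ of Lemma 3.5 for $g=D_zh$. For $z\in\Delta_k$ we have $\Delta_k\subset\Delta(z)$. Changing one site at a time gives $|h(\eta_t)-h(\eta^{(k)})|\le2R\sum_{z\in\Delta_k}G_z$. Hence

$$\operatorname{Var}h(\eta_t)\le4R^2\sum_z\mathbf E\Big[G_z^2\sum_{k:\,z\in\Delta_k}|\Delta_k|\Big].$$

Average this over a uniformly random order, with the genealogy fixed. Let $\{z\}=I_1\subset\dots\subset I_r=\Delta(z)$ be the successive sets of sites that have merged with $z$, and let $n_j=|I_j|$. The sets $\Delta_k$ containing $z$ are $I_r$ and those $I_j$ whose first element differs from the first element of $I_{j+1}$. The inner sum therefore has mean

$$n_r+\sum_{j<r}n_j\frac{n_{j+1}-n_j}{n_{j+1}}\le2|\Delta(z)|.$$

Lemma 3.5 now gives $\operatorname{Var}h(\eta_t)\le CM\sum_z\mathbf E\,\mathcal N_{CM}(D_zh;\eta_t)$. In this sum each $T\neq\varnothing$ appears $|T|\le2^{|T|}$ times. □

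## 4. Applications.

4.1. *The width of the transition.* Pedrotti and Salez [12] showed that a Poincaré inequality holding along the whole evolution bounds the mixing window, and they derived such inequalities from curvature. The next proof follows their principle of controlling variances out of equilibrium. Propositions 3.4 and 3.6 take the place of curvature.

THEOREM 4.1. *For every transitive $q$, all conversion rates $\kappa$, every starting state $\eta$ and all $s,t\ge0$,*

$$\big(1-\mathrm{tv}_\eta(t)\big)\,\mathrm{tv}_\eta(t+s)^2\le Ce^{-s}.$$

*Hence, for $0<\varepsilon\le1/2$,*

$$t_\eta(\varepsilon)-t_\eta(1-\varepsilon)\le C+3\log(1/\varepsilon).$$

*In particular, for fixed $\mathbf p$, every sequence of populations and starting states with $t_\eta(1/2)\to\infty$ has cutoff.*

PROOF. We may assume $s\ge C$. Let $\varphi$ be the indicator of an event attaining $\mathrm{tv}_\eta(t+s)$, and put $h=K_s\varphi$. The means of $h$ under $K_t(\eta,\cdot)$ and $\pi$ differ by $\mathrm{tv}_\eta(t+s)$. By Propositions 3.4 and 3.6, its variance under either law is at most $CM/(ce^sM)$. Apply (2.1). For the second claim take $t=t_\eta(1-\varepsilon)$ and $s=\log(C/\varepsilon^3)$. □

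The order of the window cannot be improved in general, as the hypercube ($q=0$, $d=2$) shows.

4.2. *The location of the transition.* In this subsection $\kappa=0$. We also assume:

(S) Either $q$ is symmetric, or $V$ is an abelian group and $q$ is translation invariant.

For a starting state $\eta$ and sites $x\ne y$, define

$$m_t(x)=e^{-t}\sum_wq_t(x,w)\eta(w),\qquad F_t(x,y)=\mathbf E\big[e^{-2\tau_{xy}};\ \tau_{xy}>t\big].$$

The vector $m_t(x)$ is the mean of $\eta_t(x)$, and $|m_t(x)|^2$ is the chi-square distance between the law of $\eta_t(x)$ and $\mathbf p$. The number $F_t(x,y)$ is the probability that $x$ and $y$ are identical by descent through an ancestor more than $t$ time units back. Write $\|\cdot\|$ for the $\ell^2$ norm over sites or over ordered pairs of distinct sites. Put

$$\Phi_1(t)=\frac{\|m_t\|^2}{M},\qquad\Phi_2(t)=\frac{\|F_t\|^2}{M^2},\qquad t^*_\eta=\inf\{t\ge0:\Phi_1(t)+\Phi_2(t)\le1\}.$$

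THEOREM 4.2. *Assume that $q$ is transitive and satisfies (S), and that $\kappa=0$. For every starting state $\eta$ and $0<\varepsilon\le1/2$,*

$$t^*_\eta-C\log(1/\varepsilon)\le t_\eta(1-\varepsilon)\le t_\eta(\varepsilon)\le t^*_\eta+\log\log(3N_e)+C\log(1/\varepsilon).$$

We begin with some spectral facts. Write $t^*=t_\eta^*$. Let $f_v(x,y;w)$ be the density at $v$ of the measure $\mathbf E[e^{-2\tau};\tau\in dv,X_\tau=w]$, and let $f_v(x,y)$ be its sum over $w$.

Let $-H$ be the generator of two independent walks, killed at rate 2 and also upon meeting. Then $F_v=e^{-vH}F_0$ and $f_v=HF_v$. If $q$ is symmetric, $H$ is self-adjoint. In the abelian case it is self-adjoint on translation invariant functions, because the difference of the two walks is symmetric. In both cases $H\ge2$, so

$$\|f_v\|\le e^{-(v-v')}\|F_{v'}\|\qquad\text{for }v\ge v'+1.\tag{4.1}$$

The generator of a single walk is a normal operator under (S). Thus $\Phi_1$ and $\Phi_2$ are nonnegative combinations of decaying exponentials with rates at least 2. Both are log-convex, at most $R^2N_e$ at time 0, and at most 1 from time $t^*$ on. It follows that $t^*\le\frac12\log N_e+C$. If $t^*>0$, it also follows that $\Phi_i(v)\le(R^2N_e)^{(1-v/t^*)_+}$. In every case,

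$$\Phi_1(v)\,\Phi_2(v')\le R^2N_e\qquad\text{whenever }v+v'\ge t^*.\tag{4.2}$$

Finally, if a kernel $G$ is invariant under the symmetries of $q$, transitivity gives

$$\sum_{x\ne y}G(x,y)f_v(x,y;w)=\langle G,f_v\rangle/N\qquad\text{for every }w.\tag{4.3}$$

PROOF OF THE LOWER BOUND. Fix $t$, and write $\Phi_i=\Phi_i(t)$ and $\mu=K_t(\eta,\cdot)$. The statistic $\sum_x\langle m_t(x),\xi(x)\rangle$ has mean $\|m_t\|^2$ under $\mu$ and mean 0 under $\pi$. By Proposition 3.6, its variances are at most $CM\|m_t\|^2$. So (2.1) gives

$$\mathrm{tv}_\eta(t)\ge1-C/\Phi_1.\tag{4.4}$$

Next consider

$$h(\xi)=\sum_{x\ne y}F_t(x,y)\,\langle\xi(x)-m_t(x),\,\xi(y)-m_t(y)\rangle.$$

There is a vector $\ell$, depending only on $\mathbf p$, with $|u_i|^2=d-1+\langle\ell,u_i\rangle$ for all $i$. Compare the lineages of $x$ and $y$ with two independent lineages. They differ only after a meeting, so the inner product in $h$ has $\mu$-expectation

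$$\mathbf E\Big[e^{-2\tau}\big(d-1+\langle\ell,m_{t-\tau}(X_\tau)\rangle-|m_{t-\tau}(X_\tau)|^2\big);\ \tau\le t\Big].$$

Its $\pi$-expectation is $(d-1)F_0(x,y)+\langle m_t(x),m_t(y)\rangle$.

Let $\bar m_t$ be the average of $m_t$ over sites. Then $\bar m_{t-v}=e^v\bar m_t$ and $|\bar m_t|\le\|m_t\|/\sqrt N$. Dropping the favorable term $|m_{t-\tau}|^2$ and using (4.3), we find

$$\pi(h)-\mu(h)\ge\|F_t\|^2-\|F_t\|\,\|m_t\|^2-|\langle\ell,\bar m_t\rangle|\,\Big\langle F_t,\int_0^te^vf_v\,dv\Big\rangle.$$

The last integral is at most $\mathbf Ee^{-\tau_{xy}}\le1$ at $(x,y)$, so its norm is at most $C\sqrt{NM}$ by (2.2). Hence

$$\pi(h)-\mu(h)\ge M\|F_t\|\big(\sqrt{\Phi_2}-\Phi_1-C\sqrt{\Phi_1}\big).$$

We have $D_xh=2\sum_yF_t(x,y)(\xi(y)-m_t(y))$. Apply Proposition 3.6 to these linear functions, and then to $h$. Under both laws this gives $\operatorname{Var}h\le CM^2\|F_t\|^2(1+\Phi_1)$.

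Let $r=\sqrt{\Phi_1+\Phi_2}$ and suppose $r\ge C$. If $\Phi_1\ge r/4$, use (4.4). Otherwise the means of $h$ differ by at least $M\|F_t\|r/4$, and we use (2.1). Either way $\mathrm{tv}_\eta(t)\ge1-C/r$. At $t=t^*-s$ with $0<s\le t^*$ we have $r\ge e^s$, which proves the lower bound. □

PROOF OF THE UPPER BOUND. Let $t=t^*+1$. Let $L\ge1$ and $s\ge\log L+C$ be chosen later. Fix $|\varphi|\le1$ and put $h=K_s\varphi$. We pass from $\eta$ to $\pi$ in two stages, through the initial law with independent types drawn from $\mathbf p$. This law corresponds to the point 0.

*Step 1: two identities.* For a function $g$, let $g_{kl}$ be its value when the types at $x$ and $y$ are set to $k$ and $l$. Put

$$\square_{xy}^{ij}g=g_{ii}-g_{ji}-g_{ij}+g_{jj}.$$

For $\psi\in\mathbb R^{d-1}$ put $\hat\psi_i=p_i\langle u_i,\psi\rangle$. Then $\sum_i\hat\psi_i=0$ and $\sum_i|\hat\psi_i|\le|\psi|$. The derivative $\partial_{x,\psi}g=\langle D_xg,\psi\rangle$ equals $\sum_i\hat\psi_i\,g(\xi\text{ with type }i\text{ at }x)$.

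Let $\mathcal L_{xy}g$ be the change in $g$ when $x$ copies $y$, let $\mathcal L_x$ be the generator of resets at $x$, and let $\mathcal L$ be the full generator. Direct substitution gives the only nonzero commutators:

$$[\partial_{x,\psi},\mathcal L_x]=[\partial_{x,\psi},\mathcal L_{xy}]=-\partial_{x,\psi},\qquad[\partial_{y,\psi},\mathcal L_{xy}]g(\xi)=\partial_{x,\psi}g(\xi)+\sum_i\hat\psi_i\,\square_{xy}^{i,\xi(y)}g(\xi).$$

For $0\le\theta\le1$, let $\mathbf E_\theta$ refer to the product initial law with mean $\theta\eta$. Define

$$\Lambda(v)=\mathbf E_\theta\sum_x\partial_{x,m_v(x)}K_{t-v}h(\eta_v),\qquad0\le v\le t.$$

Then $\Lambda(0)=\frac d{d\theta}K_th(\theta\eta)$. Since $\dot m_v(x)=\sum_yq(x,y)(m_v(y)-m_v(x))-m_v(x)$, the first-order terms cancel when we differentiate $\Lambda$. What remains is

$$\Lambda'(v)=-\sum_{x,y}q(x,y)\sum_i\widehat{m_v(y)}_i\;\mathbf E_\theta\,\square_{xy}^{i,\eta_v(y)}K_{t-v}h(\eta_v).\tag{4.5}$$

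Under $\mathbf E_0$, resets preserve the initial law and the initial types are exchangeable. Therefore

$$\frac d{dv}K_vh(0)=\frac12\sum_{x,y}q(x,y)\,\mathbf E_0\,\square_{xy}^{\eta_0(x),\eta_0(y)}K_vh(\eta_0).\tag{4.6}$$

*Step 2: second differences.* Fix a product initial law and times $t_0\ge0$, $v>0$. Trace lineages back from time $t_0+v$. Let $A_x$ and $A_y$ be the sets of sites whose lineages are alive at $x$ and at $y$ at depth $v$. Changing the types at $x$ and $y$ at time $t_0$ changes $\eta_{t_0+v}$ only on $A=A_x\cup A_y$. Telescoping over both sets gives

$$\mathbf E\max_{i,j}|\square_{xy}^{ij}K_vh(\eta_{t_0})|\le4R^2\,\mathbf E\sum_{z\in A_x,\,z'\in A_y}\max_\xi|D_{\{z,z'\}}h(\xi)|,\tag{4.7}$$

where $\xi$ ranges over configurations equal to $\eta_{t_0+v}$ outside $A$.

Suppose first that $|A|\le LM$. Apply (R) to the lineages of $z$ and $z'$ down to depth $v$. By (2.3) with $a=LM$, the maximum in (4.7) is at most $C\mathcal N_{LM}(D_{\{z,z'\}}h;\eta')^{1/2}$, where $\eta'$ is independent of those two lineages. Put

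$$Z_{t_0+v}(z,z')=\big(\mathbf E\,\mathcal N_{LM}(D_{\{z,z'\}}h;\eta_{t_0+v})\big)^{1/2}.$$

By (2.5), Proposition 3.4 and the choice of $s$,

$$\|Z_{t_0+v}\|\le Ce^{-s}/M.\tag{4.8}$$

Note also that $\sum_xq(x,y)\mathbf P(z\in A_x,z'\in A_y)\le f_v(z,z';y)$.

Suppose next that $|A|>LM$. A second difference of $\varphi(\eta_s)$ in the initial types at $z,z'$ vanishes unless $z,z'\in B_s$. So $|D_{\{z,z'\}}h|\le C/M^2$ everywhere, by Lemmas 3.2 and 3.3. Put

$$b_v=\sum_{x,y}q(x,y)\,\mathbf E\big[|A_x||A_y|;\ |A|>LM\big].$$

The integral of $b_v$ over all $v$ is the expected number of pairs of sites whose merger creates a group larger than $LM$. By (3.1),

$$\int_0^\infty b_v\,dv\le N\,\mathbf E\big[|\Delta(x)|;\ |\Delta(x)|>LM\big]\le CNMe^{-cL}.$$

Combining the two cases, for any weights $0\le w(y)\le R$,

$$\sum_{x,y}q(x,y)w(y)\,\mathbf E\max_{i,j}|\square_{xy}^{ij}K_vh(\eta_{t_0})|\le C\sum_{z\ne z'}Z_{t_0+v}(z,z')\sum_yf_v(z,z';y)w(y)+\frac{Cb_v}{M^2}.\tag{4.9}$$

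Apply (4.9) to (4.5), with $t_0+v=t$ and $w=|m_{t_0}|$. Apply it also to (4.6), with $t_0=0$ and $w=1$. Integrate the first identity over $[0,t]$ and over $\theta$, and the second over $[t,\infty)$. Since $K_vh(0)\to\pi(h)$, (4.8) gives

$$|K_th(\eta)-\pi(h)|\le\sup_\theta|\Lambda(t)|+\frac{Ce^{-s}}M\Big(\|W\|+\int_t^\infty\|f_v\|\,dv\Big)+CN_ee^{-cL},\tag{4.10}$$

where

$$W(z,z')=\int_0^t\sum_yf_v(z,z';y)\,|m_{t-v}(y)|\,dv.$$

*Step 3: the norms.* Proposition 3.4 gives $|\Lambda(t)|\le\|m_t\|(ce^sM)^{-1/2}\le Ce^{-s/2}$. By (4.1), $\int_t^\infty\|f_v\|\,dv\le\|F_{t^*}\|\le M$.

Let $W_0$ be the part of $W$ that comes from $v\le1$. The measure $f_v(z,z';y)\,dv$ on pairs $(v,y)$ has total mass at most 1. Jensen's inequality and (4.3) with $G=1$ give

$$\|W_0\|^2\le\int_0^1\frac{\langle1,f_v\rangle}N\,\|m_{t-v}\|^2\,dv\le M\|m_{t^*}\|^2\le M^2.$$

For $1\le v\le t$, the Cauchy–Schwarz inequality and (4.3) with $G=f_v$ give

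$$\sum_{z\ne z'}\Big(\sum_yf_v(z,z';y)|m_{t-v}(y)|\Big)^2\le\frac{\|f_v\|^2\|m_{t-v}\|^2}N\le\frac{M^2\,\Phi_2(v-1)\,\Phi_1(t-v)}{N_e}\le R^2M^2.$$

Here we used (4.1), and then (4.2). Hence $\|W\|\le(1+Rt^*)M$, and (4.10) becomes

$$\mathrm{tv}_\eta(t^*+1+s)\le C\big(e^{-s/2}+(1+t^*)e^{-s}+N_ee^{-cL}\big).$$

Take $L=C'\log(3N_e/\varepsilon)$ and $s=\log L+C'+2\log(1/\varepsilon)$, with $C'$ large. Since $1+t^*\le CL$, the right side is at most $\varepsilon$. □

We now turn to examples. If $q$ is symmetric, the strong Markov property gives $\mathbf Ee^{-2\tau_{xy}}=G(x,y)/G(x,x)$, where $G=\int_0^\infty e^{-2t}q_{2t}\,dt$. Hence $N_e=\sum_k(1+\lambda_k)^{-1}$, where the $-\lambda_k$ are the eigenvalues of the generator of the walk.

REMARK 4.3. Hubbell's local community with migration probability $m$ is the case $q(x,y)=1/\alpha$, where $\alpha=(N-1)m/(1-m)$. Here $N_e=N(1+\alpha)/(N+\alpha)$ and $\Phi_2(t)\le e^{-4t}$. For a community of one species, $t^*_\eta=\frac12\log N_e+O(1)$. This agrees, up to a bounded number of mutation times, with the chi-square threshold in Proposition 4.10 of [10].

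REMARK 4.4. For the ring of the Introduction, $q(x,x\pm1)=r/2$ with $r=(1-m)/m\ge1$. Suppose $N/\sqrt r$ is large. Then $N_e\asymp N/\sqrt r$ and $M\asymp\sqrt r$. Diagonalizing $H$ in the sine basis gives

$$\|F_t\|^2=8r^2\sum_{k<N,\ k\text{ odd}}\frac{\sin^2(\pi k/N)}{E_k^2}\,e^{-2tE_k},\qquad E_k=2+2r\Big(1-\cos\frac{\pi k}N\Big).$$

So $\Phi_2(t)\asymp N_e\,t^{-3/2}e^{-4t}$ for $1\le t\le\log N_e$, which yields the formula in the Introduction.

For $\mathbf p=(\frac12,\frac12)$, this chain is the Glauber dynamics of the Ising model on the cycle, with $m=1-\tanh2\beta$ (see [6]). For even $N$, the alternating state has $\Phi_1(t)=N_ee^{-2(1+2r)t}$. It therefore mixes at time $(1+o(1))(\log N_e)/(4m)$ in the original time scale, and it is asymptotically the fastest state. At fixed temperature this was conjectured in [11] and proved in [4]. It remains true for $\beta\to\infty$, as long as $Ne^{-2\beta}\to\infty$.

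REMARK 4.5. Suppose that the total rate $\sum_yq(x,y)$ stays bounded. Then $M$ is bounded and $\Phi_1(t)\ge cNe^{-Ct}$, with constants depending on that bound. So $t_\eta^*$ is of order $\log N$ for every $\eta$. Theorems 4.1 and 4.2 then give cutoff at $(1+o(1))t^*_\eta$, with bounded window, from every starting state. This covers Cayley expanders, which are excluded by the growth condition of [4].

4.3. *Parent-dependent mutation.* Fix a mutation generator $Q$ with positive off-diagonal entries. Let $\gamma$ be the smallest real part of a nonzero eigenvalue of $-Q$. Constants in this subsection may depend on $Q$.

THEOREM 4.6. *For any sequence of transitive populations with $N_e\to\infty$, and every $\varepsilon\in(0,1)$,*

$$\max_\eta t_\eta(\varepsilon)=(1+o(1))\frac{\log N_e}{2\gamma}.$$

*The window is bounded, and a population of a single type attains this rate.*

PROOF. The window is bounded by Theorem 4.1. For the lower bound, let $\psi$ be a right eigenvector of $Q$ whose eigenvalue has real part $-\gamma$. Start from a single type $i$ with $\psi(i)\ne0$. The statistic $\sum_x\psi(\eta_t(x))$ has a mean of modulus $Ne^{-\gamma t}|\psi(i)|$, and its stationary mean is 0. Its variances are at most $CNM$, by Proposition 3.6. Applying (2.1) to the real or imaginary part gives $\mathrm{tv}_\eta(t)\ge1-Ce^{2\gamma t}/N_e$.

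For the upper bound, fix $\delta>0$, $0<\gamma'<\gamma$ and an integer $k>1/\delta$. Put $s=\delta\log N_e$ and $t=(\log N_e)/(2\gamma')$. Condition on all data down to depth $s$ and on the arrows down to depth $s+t$. The free lineages of $B_s$ form disjoint trees of height $t$. Along them the types evolve as independent tree-indexed chains with generator $Q$.

By Lemma 3.3, $\mathbf E|B_s|\le CN_e^{1-\delta}$. By Lemmas 3.2 and 3.3, (3.2) and subadditivity, the probability that some tree has $k$ or more leaves is at most $C_kN_e^{1-k\delta}(1+t)^{k-1}$. This tends to 0.

Consider a tree with fewer than $k$ leaves. Among the $k$ unit intervals of depth nearest its leaves, one contains no branch point. It suffices to compare, for two root types, the joint laws of the branch types at the end of this interval that is nearer the leaves. Every pattern there has probability at least $c^k$, since $e^Q$ has positive entries.

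The difference of the two laws is a signed measure of total mass zero. Branching preserves its $\ell^1$ norm. A stretch of length $v$ without branching applies a tensor power of $e^{vQ}$, which multiplies the norm by at most $C_ke^{-\gamma'v}$. There are at most $k$ stretches, of total length at least $t-k$. So the squared Hellinger distance between the two laws is at most $C_ke^{-2\gamma't}=C_k/N_e$, where $C_k$ may depend on $\gamma'$.

Squared Hellinger distance is subadditive over independent trees. Hence the total variation distance at time $s+t$ between any two starting states is at most $(C_kN_e^{-\delta})^{1/2}+o(1)$. Let $\delta\to0$ and $\gamma'\to\gamma$. □

REMARK 4.7. The Moran model has $q(x,y)=r/N$ and $N_e=1+(N-1)/(1+r)$. When it starts from a single type, exchangeability makes the vector of counts a sufficient statistic. For fixed $r$, the chain of counts therefore has cutoff at $(\log N)/(2\gamma)$. This answers the question of Corujo [5] for mutation matrices with positive entries. The chain is not reversible unless mutation is parent-independent.

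**5. Discussion.** The spectral method of [10] gives exact formulas, but it requires summing products of eigenfunctions at the starting state. The method used here needs no eigenfunctions and no formula for $\pi$. One inequality says that running the chain produces a polynomial with small derivatives. A second says that such a polynomial is nearly constant under the law of the chain at any time. Together they bound the window. A further step shows that only degrees one and two matter for its position.

Several questions remain. Theorem 4.2 leaves a gap of $\log\log N_e$. It gives the leading order of the mixing time only when $t^*_\eta$ is larger than this, although Theorem 4.1 applies in all cases. We do not know whether the gap can be removed without adding statistics of higher degree. Our constants depend on the smallest entry of $\mathbf p$, so the infinite-alleles limit of Hubbell's metacommunity is not covered. We have not located the transition from a general starting state when mutation depends on the parent or when (S) fails. Finally, selection makes lineages branch, and it would be useful to know whether Propositions 3.4 and 3.6 survive this.
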